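\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eop}{\hfill$\square$}

\title{Sums of self-affine sets with arbitrary digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the number of copies of a homogeneous self-affine set that have to be
added to obtain interior points. Let $A\subset\R^d$ be generated by the maps
$x\mapsto Mx+a$, where $a$ runs through an arbitrary finite digit set, and
suppose that $A$ is not contained in a hyperplane. We show that the sum of $m$
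copies of $A$ has non-empty interior when $m\ge C_0(|\det M|^{-1}-1)$, with
$C_0$ an absolute constant. Apart from the value of $C_0$, this is the best
bound in terms of the determinant, in every dimension. The case $m=1$ answers a
question of Hare and Sidorov, for any number of digits and without a cyclic
vector. The main tool is a Kadison--Singer theorem that controls all partial
sums of a sequence at once, each in relative error, with no dependence on the
dimension or on the length of the sequence. The constants are explicit but large.
\end{abstract}

\section{Introduction}

We study the set $A$ of all sums $\sum_{k\ge0}M^ka_k$, where $M$ is an invertible
$d\times d$ matrix with spectral radius less than one and the digits $a_k$ lie
in a finite set $\D\subset\R^d$. We ask how many copies of $A$ must be added
before the sum has an interior point. With two digits, a comparison of volumes
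shows that at least $|\det M|^{-1}-1$ copies are needed. We prove that a fixed
multiple of this number is enough for every $d$, $M$ and $\D$, unless $A$ lies
in a hyperplane. In particular, $A$ itself has interior points when $|\det M|$
exceeds an absolute constant $c_0<1$.

A general digit set brings a difficulty that is absent for two digits. If $M$
has an eigenvalue of geometric multiplicity $r$, then at least $r$ differences
of digits are needed to generate $\R^d$, and $r$ may be as large as $d$. These
differences compete for the same positions in the expansion. Using them in turn
replaces $M$ by $M^r$, which raises the determinant to the power $r$. Using them
at random leaves arbitrarily long stretches in which one of them does not occur.
We show that there is a schedule which loses only a constant factor, in all
directions and at all scales. Once it is fixed, a vector balancing argument
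chooses the digits.

\subsection{Related work}

For $d=1$ the problem goes back to Kakeya \cite{Kakeya}. Interior points for two
digits in the plane were obtained in \cite{Gunturk}, \cite{DJK} and \cite{HS2}.
The closest earlier result is due to Hare and Sidorov \cite{HS}. They prove that
$A$ has non-empty interior if $\D=\{\pm u\}$, the vector $u$ is cyclic for $M$,
and $|\det M|\ge2^{-1/d}$. In their Remark 1.2 they ask whether $2^{-1/d}$ can be
replaced by a constant independent of $d$. They also state their bound for more
digits, by passing to two of them. That reduction needs a cyclic difference of
digits, so it is not available when $M$ has no cyclic vector. Feng and Wu
\cite{FW} show, for several classes of self-affine sets, that some finite sum of
copies has non-empty interior. We know of no earlier bound on the number of
copies in terms of the determinant alone.

Our schedule rests on the solution of the Kadison--Singer problem by Marcus,
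Spielman and Srivastava \cite{MSS}. Repeated halving with their theorem is a
known device, see \cite{NOU}, and \cite{Bownik} for its use in selecting one
vector from each set. These results control a total sum, whereas we need every
partial sum. Leverage with respect to a partial sum appears in online row
sampling \cite{CMP}, where rows are reweighted and do not compete for positions.
The isometry that we use is the time-varying analogue of an inner function,
familiar from systems theory \cite{DV}.

The choice of digits uses Banaszczyk's transform of a convex body \cite{Ban} and
the method by which Guo, Fang and Lu \cite{GFL} proved the Koml\'os conjecture;
see \cite{Bandeira} and \cite{KL} for simplifications. The lift, the
rearrangement and the convexity argument in Lemma \ref{chord.lemma} are theirs,
as is the separation argument in Lemma \ref{carry.lemma}. Fisher information and
the cosine density on the cube were used for vector balancing by Smirnov and
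Vershynin \cite{SV}. In \cite{GFL} the transform preserves a bound. We leave
some room in the transform and apply Stam's inequality \cite{Stam} there, so
that the bound improves at each step.

\subsection{Organization of the paper}

Section \ref{main.section} states the result for self-affine sets. The next three
sections present its ingredients. In Section \ref{weights.section} we put
weights on the differences of digits by means of Brouwer's fixed point theorem.
Section \ref{KS.section} contains the Kadison--Singer theorem for partial sums,
which turns the weights into a schedule. Section \ref{rounding.section} deals
with the choice of digits along a schedule. All proofs are collected in Section
\ref{proofs.section}.

The statements are non-asymptotic, and we add a short asymptotic reading where
this is helpful. We write $\preceq$ for the order on symmetric matrices, and
$\|\cdot\|$ for Hilbert space norms and the corresponding operator norms.

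\section{Sums of a homogeneous self-affine set}\label{main.section}

Let $M$ be a real invertible $d\times d$ matrix with spectral radius less than
one, and let $\D\subset\R^d$ be finite and non-empty. The compact set
$$A:=\Big\{\sum_{k\ge0}M^ka_k:\ a_k\in\D\Big\}$$
satisfies $A=\bigcup_{a\in\D}(MA+a)$. We call $A$ \emph{non-degenerate} if it is
not contained in an affine hyperplane. Equivalently, the vectors $M^k(a-b)$, with
$k\ge0$ and $a,b\in\D$, span $\R^d$. For an integer $m\ge1$ we write $A^{+m}$
for the Minkowski sum of $m$ copies of $A$. We put
$$\beta:=|\det M|^{-1}-1 .$$

\begin{theorem}\label{main.theorem} $ $\\
{\bf Part I} If $A$ is non-degenerate and $m\ge3\cdot10^{11}\beta$, then
$A^{+m}$ has non-empty interior.\\
{\bf Part II} If $\D$ has two elements and $m<\beta$, then $A^{+m}$ has Lebesgue
measure zero.
\end{theorem}

\begin{remark}
Part II is the usual volume obstruction. Non-degenerate sets with two digits
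exist for every $d$ and every $\beta>0$: take $M$ diagonal with distinct
entries and $\D=\{0,(1,\ldots,1)^T\}$. Thus Part I is optimal up to its
constant. We do not determine the best constant.
\end{remark}

Taking $m=1$ gives the following.

\begin{corollary}\label{interior.corollary}
If $|\det M|\ge1-10^{-12}$, then for every finite digit set, $A$ either lies in
an affine hyperplane or has non-empty interior.
\end{corollary}

\begin{remark}
Consider the unstable system $x_{k+1}=M^{-1}x_k+a_k$ with controls $a_k\in\D$.
It can be kept bounded exactly when $x_0\in-MA$. Under the condition of
Corollary \ref{interior.corollary}, every non-degenerate control alphabet
therefore keeps an open set of initial states bounded. The system may have any
number of inputs, of which only one is active at a time.
\end{remark}

{\bf Asymptotic scenario I} Let $d\to\infty$ and suppose that all eigenvalues of
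$M$ have modulus $\lambda=\lambda_d$. If $1-\lambda={\mathcal O}(1/d)$, a bounded
number of copies suffices. If $1-\lambda=o(1/d)$, then eventually one copy
suffices, while the bound in \cite{HS} requires $1-\lambda={\mathcal O}(1/d^2)$.
If $d(1-\lambda)\to\infty$, the number of copies needed for two digits tends to
infinity.

\section{Weighting the digits}\label{weights.section}

Let $A$ be non-degenerate, and let $u_1,\ldots,u_r$ be the vectors $(a-b)/2$ with
$a,b\in\D$. For a probability vector $q\in\R^r$ with positive entries, define
$$C:=\sum_{i=1}^rq_iu_iu_i^T,\qquad P:=\sum_{k\ge0}M^kC(M^k)^T,\qquad
G:=MPM^T=P-C .$$
The matrices $P$ and $G$ are positive definite. We also write
$$t:=\tr(G^{-1}C),\qquad t_+:=\tr(P^{-1}C).$$
We refer to a quantity $v^T\Sigma^{-1}v$ as the \emph{leverage} of $v$ with
respect to $\Sigma$. Thus $t$ and $t_+$ are average leverages. The next lemma
says that the determinant controls these averages, and that suitable weights
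make every leverage at most a constant times the average.

\begin{lemma}\label{weights.lemma}
For every such $q$ we have $0<t_+\le t$ and $\sqrt{t\,t_+}\le3\beta$. If
$t_+\le1/2$, then $t\le2t_+$. Moreover, $q$ can be chosen so that
$$u_i^TG^{-1}u_i\le4t,\qquad u_i^TP^{-1}u_i\le4t_+,\qquad i=1,\ldots,r .$$
\end{lemma}

\section{A Kadison--Singer theorem for all partial sums}\label{KS.section}

In this section $\Sigma_0$ is a positive definite $d\times d$ matrix and
$I_1,\ldots,I_n$ are disjoint finite index sets, called blocks. We write
$J_k:=I_1\cup\cdots\cup I_k$.

\subsection{Halving a sequence}

\begin{lemma}\label{halving.lemma}
Let $w_j\in\R^d$ for $j\in J_n$, and put
$S_k:=\Sigma_0+\sum_{j\in J_k}w_jw_j^T$. Suppose that for some
$0<\theta\le1/4$,
$$w_j^TS_k^{-1}w_j\le\theta,\qquad j\in I_k,\ k=1,\ldots,n .$$
Let $J_n$ be partitioned into pairs. Then there are signs $\sigma_j$, opposite
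within each pair, such that
$$\Big|\sum_{j\in J_k}\sigma_j(w_j^Tx)^2\Big|\le20\,\theta^{1/4}\,x^TS_kx,
\qquad x\in\R^d,\ k=1,\ldots,n .$$
\end{lemma}

Each $k$ imposes a constraint on a different $d$-dimensional space of sequences.
The proof constructs a single operator which has short rows and is close to the
identity on every one of these spaces. The theorem of \cite{MSS} is then applied
once, to the rows of this operator.

\subsection{Selecting one vector from each distribution}

\begin{theorem}\label{KS.theorem}
Let $\xi_j$, $j\in J_n$, be random vectors in $\R^d$ with finitely many values,
and put
$$\Sigma_k:=\Sigma_0+\sum_{j\in J_k}\EE\,\xi_j\xi_j^T .$$
Let $0<\tau\le10^{-10}$. Suppose that $v^T\Sigma_k^{-1}v\le\tau$ whenever $v$ is
a value of $\xi_j$ and $j\in I_k$. Then one can choose a value $v_j$ of each
$\xi_j$ such that, with $\varepsilon:=126\,\tau^{1/4}<1/2$,
$$(1-\varepsilon)\Sigma_k\preceq\Sigma_0+\sum_{j\in J_k}v_jv_j^T\preceq
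e^{\varepsilon}\Sigma_k,\qquad k=1,\ldots,n .$$
\end{theorem}

\begin{remark}
The leverage is taken at the end of the block. A block may therefore enlarge the
partial sum by an arbitrary factor. We need this to obtain the right order in
Theorem \ref{main.theorem} when $|\det M|$ is small.
\end{remark}

{\bf Asymptotic scenario II} If $\tau\to0$, all partial sums are reproduced with
relative error $o(1)$, however fast $d$ and $n$ grow. Independent sampling,
analysed by the matrix Chernoff inequality and a union bound, would require
$\tau\log(2dn)\to0$.

\section{Rounding with a growing ellipsoid}\label{rounding.section}

\subsection{Convex sets that carry a matrix}

A \emph{body} is a non-empty bounded open convex set $Q\subset\R^d$. For such a
set, $H_0^1(Q)$ consists of the functions in $H^1(\R^d)$ that vanish almost
everywhere outside $Q$. Call $\psi\in H_0^1(Q)$ \emph{admissible} if $\psi\ge0$
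and $\int\psi^2=1$, and put
$${\mathcal I}(\psi):=\int\nabla\psi\,\nabla\psi^T .$$
This is one quarter of the Fisher information matrix of the density $\psi^2$.
We say that $Q$ \emph{carries} the positive definite matrix $\Sigma$ if
${\mathcal I}(\psi)\preceq\Sigma^{-1}$ for some admissible $\psi$. For positive
definite $W$ we write
$$\lambda_W(Q):=\inf\{\tr(W{\mathcal I}(\psi)):\ \psi\text{ admissible}\}.$$
This is the first Dirichlet eigenvalue of the Laplacian on $W^{-1/2}Q$.

\begin{lemma}\label{carry.lemma} $ $\\
(i) The body $\Sigma^{1/2}(-\pi/2,\pi/2)^d$ carries $\Sigma$.\\
(ii) If $Q=-Q$ and $Q$ carries $\Sigma$, then $Q$ contains
$\{x:\ x^T\Sigma^{-1}x<\pi^2/4\}$.\\
(iii) If $\lambda_W(Q)\le\tr(W\Sigma^{-1})$ for all positive definite $W$, then
$Q$ carries $\Sigma$.
\end{lemma}

The next lemma discards the short chords of $Q$ in the direction $v$ and
slightly lengthens the others.

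\begin{lemma}\label{chord.lemma}
Suppose that $Q=-Q$ carries $\Sigma$ and that $v^T\Sigma^{-1}v\le1/100$. Let
$\ell(x)$ be the length of the interval $\{y\in(-5/2,5/2):\ x+yv\in Q\}$. Then
$\{x:\ \ell(x)>2\}$ is a symmetric body which carries $\Sigma$.
\end{lemma}

The gain comes from the following form of Stam's inequality.

\begin{lemma}\label{Stam.lemma}
If $Q$ carries $\Sigma$, then for all $v\in\R^d$ and $s>0$ the body
$Q+(-s/2,s/2)v$ carries $\Sigma+(s/\pi)^2vv^T$.
\end{lemma}

\subsection{The rounding theorem}

For an integer $s\ge1$, let $E_s:=\{-s,-s+2,\ldots,s\}$ be the set of sums of $s$
signs.

\begin{theorem}\label{rounding.theorem}
Let $\Sigma_0$ be positive definite, let $v_1,\ldots,v_N\in\R^d$, and put
$\Sigma_j:=\Sigma_0+s^2\sum_{i\le j}v_iv_i^T$. Suppose that
$$v_j^T\Sigma_{j-1}^{-1}v_j\le10^{-3},\qquad j=1,\ldots,N .$$
Then for every $x$ with $x^T\Sigma_N^{-1}x<1/4$ there are
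$\epsilon_1,\ldots,\epsilon_N\in E_s$ such that
$$\Big\|\Sigma_0^{-1/2}\Big(x-\sum_{j=1}^N\epsilon_jv_j\Big)\Big\|_\infty<\frac12 .$$
\end{theorem}

\begin{remark}
In the Koml\'os problem all vectors are short with respect to $\Sigma_0$. Here
they may grow exponentially with $j$, while the error is still measured on the
scale of $\Sigma_0$. This is what leads to exact expansions in the limit.
\end{remark}

\section{Proofs}\label{proofs.section}

Besides standard facts on Sobolev spaces and rearrangements, and Brouwer's
theorem, we use two published results.

{\bf The Marcus--Spielman--Srivastava theorem} (\cite[Theorem 1.4]{MSS}). Let
$z_1,z_2,\ldots$ be finitely many independent random vectors in a
finite-dimensional Hilbert space, each with finitely many values. Suppose that
$\sum_i\EE z_iz_i^*=I$ and $\EE\|z_i\|^2\le\eta$ for all $i$. Then
$\|\sum_iz_iz_i^*\|\le(1+\sqrt\eta)^2$ with positive probability.

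{\bf Convexity of the Dirichlet eigenvalue} (Brascamp and Lieb
\cite[Section 6]{BL}). For bodies $Q,Q'$ and $0\le\gamma\le1$,
\begin{equation}\label{BL.equation}
\lambda_W\big((1-\gamma)Q+\gamma Q'\big)\le(1-\gamma)\lambda_W(Q)+\gamma\lambda_W(Q').
\end{equation}
The case of general $W$ follows from the case $W=I$ by a linear change of variables.

\subsection{Proof for Section \ref{main.section}: Sums of a homogeneous self-affine set}

We deduce the theorem from Lemma \ref{weights.lemma} and Theorems
\ref{KS.theorem} and \ref{rounding.theorem}, which are proved afterwards.

{\bf Proof of Theorem \ref{main.theorem}.}

{\bf Part I} Take $q$ as in the last statement of Lemma \ref{weights.lemma}, and put
$$\alpha:=4\cdot10^{10},\qquad\nu:=\lceil\alpha t_+\rceil,\qquad
s:=\big\lfloor\sqrt{t/t_+}\big\rfloor\ge1 .$$
Since $s^2\ge t/(4t_+)$, we have
\begin{equation}\label{snu.equation}
s^2\nu\ge\alpha t/4 .
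\end{equation}
If $\alpha t_+\le1$, then $t\le2t_+$, so that $\nu=s=1$. Otherwise
$\nu\le2\alpha t_+$, so that
$\nu s\le2\alpha\sqrt{t\,t_+}\le6\alpha\beta$. In both cases $\nu s\le m$. As
$A^{+m}$ contains a translate of $A^{+\nu s}$, it is enough to find an interior
point of the latter set.

\emph{The schedule.} Fix $n\ge1$. Let $\xi$ take the value $u_i$ with
probability $q_i$, and put
$$\Gamma_k:=\nu M^kP(M^k)^T=\nu\sum_{l\ge k}M^lC(M^l)^T .$$
We use $n$ blocks, labelled by the levels $k=n-1,n-2,\ldots,0$ in this order. The
block of level $k$ consists of $\nu$ copies of $M^k\xi$, and the initial matrix
is $\Gamma_n$. The partial sum at the end of this block is $\Gamma_k$, and
$$(M^ku_i)^T\Gamma_k^{-1}(M^ku_i)=u_i^TP^{-1}u_i/\nu\le4/\alpha=10^{-10}.$$
Theorem \ref{KS.theorem} therefore gives vectors
$$v_{k,j}=M^k(a_{k,j}-b_{k,j})/2,\qquad a_{k,j},b_{k,j}\in\D,\quad
0\le k<n,\quad1\le j\le\nu,$$
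such that
\begin{equation}\label{schedule.equation}
\hat\Gamma_k:=\Gamma_n+\sum_{l=k}^{n-1}\sum_{j=1}^\nu v_{l,j}v_{l,j}^T
\succeq\tfrac12\Gamma_k,\qquad k=0,\ldots,n .
\end{equation}

\emph{The digits.} We apply Theorem \ref{rounding.theorem} to these vectors,
listed by decreasing level, with initial matrix $s^2\Gamma_n$. By
\eqref{schedule.equation}, the matrix accumulated before a vector $M^ku_i$ of
level $k$ is at least
$$s^2\hat\Gamma_{k+1}\succeq\tfrac12s^2\nu\,M^kG(M^k)^T .$$
By \eqref{snu.equation}, the leverage of this vector is thus at most
$$\frac{2u_i^TG^{-1}u_i}{s^2\nu}\le\frac{8t}{s^2\nu}\le\frac{32}{\alpha}<10^{-3}.$$
The final matrix is $s^2\hat\Gamma_0\succeq P/2$. Hence for every $x$ in the open
ellipsoid ${\mathcal E}:=\{x:\ x^TP^{-1}x<1/8\}$ there are
$\epsilon_{k,j}\in E_s$ with
\begin{equation}\label{error.equation}
\Big\|x-\sum_{k,j}\epsilon_{k,j}v_{k,j}\Big\|\le\tfrac12s\sqrt d\,\|\Gamma_n\|^{1/2}.
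\end{equation}

\emph{The limit.} Put $c_n:=s\sum_{k,j}M^k(a_{k,j}+b_{k,j})/2$. This vector does
not depend on $x$ and is bounded in $n$. For $\epsilon\in E_s$, the vector
$s(a+b)/2+\epsilon(a-b)/2$ is a sum of $s$ terms, each equal to $a$ or $b$. It
follows that $c_n+\sum_{k,j}\epsilon_{k,j}v_{k,j}$ is a sum of $\nu s$ points of
$A_n:=\sum_{k<n}M^k\D$. As $n\to\infty$, the sets $A_n$ converge to $A$ in
Hausdorff distance and $\Gamma_n\to0$. Let $c$ be a limit point of the sequence
$c_n$. Since $A^{+\nu s}$ is compact, \eqref{error.equation} gives
$c+{\mathcal E}\subset A^{+\nu s}$.

{\bf Part II} We have $A^{+m}=MA^{+m}+\D^{+m}$, and $\D^{+m}$ has $m+1$ elements.
So the measure of $A^{+m}$ is at most $(m+1)|\det M|$ times itself. This factor
is less than one when $m<\beta$. \eop

\subsection{Proof for Section \ref{weights.section}: Weighting the digits}

{\bf Proof of Lemma \ref{weights.lemma}.}
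Let $\mu_1,\ldots,\mu_d\ge0$ be the eigenvalues of $G^{-1}C$. They are not all
zero. From $P=G+C$ and $G=MPM^T$ we get
$$t=\sum_i\mu_i,\qquad t_+=\sum_i\frac{\mu_i}{1+\mu_i},\qquad
\prod_i(1+\mu_i)=\frac{\det P}{\det G}=(1+\beta)^2 .$$
Write $\delta:=\beta^2+2\beta$. Then $0<t_+\le t\le\delta$, and
$$t\,t_+\le\sum_i\mu_i+2\sum_{i<j}\mu_i\mu_j\le2\delta .$$
For $\beta\le1$ we use $\sqrt{t\,t_+}\le\delta\le3\beta$. For $\beta\ge1$ we use
$\sqrt{t\,t_+}\le\sqrt{2\delta}\le\sqrt6\,\beta$. If $t_+\le1/2$, then all
$\mu_i\le1$, and so $t\le2t_+$.

For $p$ in the closed probability simplex, put $q_i:=(p_i+1/r)/2$. With
$G,P,t,t_+$ evaluated at this $q$, define
$$f_i(p):=\frac{u_i^TG^{-1}u_i}{t}+\frac{u_i^TP^{-1}u_i}{t_+},\qquad
\bar f(p):=\sum_ip_if_i(p).$$
These functions are continuous. Since $\sum_iq_if_i=2$ and $p_i\le2q_i$, we have
$\bar f\le4$. Let $h_i:=\max(f_i-\bar f,0)$. As in Nash's argument \cite{Nash},
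Brouwer's theorem gives a fixed point of the map
$$p\mapsto\Big(\frac{p_i+h_i(p)}{1+\sum_jh_j(p)}\Big)_{i=1}^r .$$
At this point $h_i=p_i\sum_jh_j$ for all $i$. Multiplying by $f_i-\bar f$ and
summing over $i$ yields $\sum_ih_i^2=0$. Hence $f_i\le\bar f\le4$ for all $i$.
\eop

\subsection{Proofs for Section \ref{KS.section}: A Kadison--Singer theorem for all partial sums}

{\bf Proof of Lemma \ref{halving.lemma}.}

\emph{Step 1: an isometry.} Let $\HH_0$ be the space of square summable sequences
$(x_0,x_1,\ldots)$ of vectors in $\R^d$. Put
$$\HH_k:=\HH_0\oplus\R^{I_1}\oplus\cdots\oplus\R^{I_k}\subset\HH:=\HH_n ,$$
and let $e_j$, $j\in J_n$, be the coordinate vectors of the finite part. Define
$W_k:\R^d\to\R^{I_k}$ and $T_k:\R^d\to\HH_k$ by
$$W_kx:=\sum_{j\in I_k}(w_j^Tx)e_j,\qquad
T_kx:=(\Sigma_0^{1/2}x,0,0,\ldots)+W_1x+\cdots+W_kx .$$
With $S_0:=\Sigma_0$ we have $T_l^*T_k=S_k$ for $l\ge k\ge0$. For
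$y\in\R^{I_k}$ let
$$R_ky:=y-T_{k-1}S_{k-1}^{-1}W_k^Ty\in\HH_k .$$
If $l\ge k$, then $T_l^*y=W_k^Ty$, and therefore
\begin{equation}\label{relation.equation}
T_l^*R_k=0,\qquad l\ge k .
\end{equation}
Let $i<k$. The range of $R_i$ lies in $\HH_{k-1}$, so it is orthogonal to
$\R^{I_k}$. By \eqref{relation.equation} it is also orthogonal to the range of
$T_{k-1}$. Thus the ranges of $R_1,\ldots,R_n$ are mutually orthogonal. By the
Woodbury identity,
$$R_k^*R_k=I+W_kS_{k-1}^{-1}W_k^T=(I-\Pi_k)^{-1},\qquad\Pi_k:=W_kS_k^{-1}W_k^T .$$
Here $0\preceq\Pi_k\prec I$, and the diagonal entries of $\Pi_k$ are at most
$\theta$. Put $B_k:=(I-\Pi_k)^{1/2}$, so that $R_kB_k$ is an isometry.

Define $U:\HH\to\HH$ to be the shift $(x_0,x_1,\ldots)\mapsto(0,x_0,x_1,\ldots)$
on $\HH_0$, and to be $R_kB_k$ on $\R^{I_k}$. The range of the shift is
orthogonal to the ranges of all $T_k$ and $R_k$. Hence $U$ is an isometry. By
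construction and \eqref{relation.equation},
\begin{equation}\label{U.equation}
U\HH_k\subset\HH_k,\qquad T_k^*U=0\ \text{ on }\HH_k,\qquad
Uy-B_ky\in\HH_{k-1}\ \text{ for }y\in\R^{I_k}.
\end{equation}

\emph{Step 2: averaging its powers.} Put $L:=\lceil\theta^{-1/2}\rceil$ and
$$\Phi:=I-\frac1L\sum_{p=1}^LU^p,\qquad g_j:=\Phi^*e_j .$$
Let $f=T_kx$. The first two properties in \eqref{U.equation} give
$\langle U^pf,f\rangle=0$ for all $p\ge1$. As $U$ is an isometry, the vectors
$f,Uf,U^2f,\ldots$ are mutually orthogonal and have the same norm. Therefore
\begin{equation}\label{close.equation}
\|f-\Phi f\|=\|f\|/\sqrt L,\qquad f=T_kx .
\end{equation}
Next let $j\in I_k$. By the first and third properties in \eqref{U.equation},
$$\langle U^pe_j,e_j\rangle=\langle B_k^pe_j,e_j\rangle\ge1-p\theta ,$$
where we used $(1-z)^{p/2}\ge1-pz$ for $0\le z\le1$. Since $U^*$ is a
contraction, $\|e_j-(U^*)^pe_j\|^2\le2p\theta$. Averaging over $p$, and using
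$L+1\le2\theta^{-1/2}$, we find
$$\|g_j\|^2\le(L+1)\theta\le2\sqrt\theta=:\eta\le1 .$$
Moreover $H:=\sum_jg_jg_j^*\preceq4I$, because $\|\Phi\|\le2$.

\emph{Step 3: the signs.} Let $V$ be the span of the $g_j$. For each pair,
independently, choose an ordering $(j,j')$ of the pair and a sign $\rho$,
uniformly at random, and form
$$z:=2^{-1/2}(g_j,\rho g_{j'})\in V\oplus V .$$
Then $\|z\|^2\le\eta$, and the sum of $\EE zz^*$ over the pairs equals
$(H\oplus H)/4\preceq I$. Write $I-(H\oplus H)/4$ as a finite sum of matrices
$yy^*$ with non-random $y$ and $\|y\|^2\le\eta$. The
Marcus--Spielman--Srivastava theorem, applied to the $z$ and $y$ together, gives
an outcome with
$$\sum zz^*-(H\oplus H)/4\preceq(2\sqrt\eta+\eta)I\preceq3\sqrt\eta\,I .$$
For this outcome set $\sigma_j:=1$ and $\sigma_{j'}:=-1$ in each pair, and let
$\Delta:=\sum_j\sigma_jg_jg_j^*$. The two diagonal blocks of the left-hand side
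are $\Delta/4$ and $-\Delta/4$. Hence $\|\Delta\|\le12\sqrt\eta$.

\emph{Step 4: conclusion.} Let $Z:=\sum_j\sigma_je_je_j^*$. Then $\|Z\|\le1$ and
$\Delta=\Phi^*Z\Phi$. For $f=T_kx$ we have $\|f\|^2=x^TS_kx$ and
$$\sum_{j\in J_k}\sigma_j(w_j^Tx)^2=\langle Zf,f\rangle
=\langle\Delta f,f\rangle+\langle Z(f-\Phi f),f+\Phi f\rangle .$$
By \eqref{close.equation}, the absolute value of this is at most
$$\big(12\sqrt\eta+3/\sqrt L\big)\|f\|^2\le(12\sqrt2+3)\,\theta^{1/4}\|f\|^2
\le20\,\theta^{1/4}\|f\|^2 .$$
\eop

{\bf Proof of Theorem \ref{KS.theorem}.}
Suppose first that all probabilities are dyadic. In this case we allow
$\tau\le2\cdot10^{-10}$, for which still $\varepsilon=126\tau^{1/4}<1/2$. For
some $i_0$, each $\xi_j$ is uniformly distributed on a list $V_j^{(i_0)}$ of
$2^{i_0}$ vectors, with repetitions. We construct sublists $V_j^{(i)}$ of length
$2^i$, for $i=i_0,\ldots,0$, and write
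$$\Sigma_k^{(i)}:=\Sigma_0+2^{-i}\sum_{j\in J_k}\sum_{v\in V_j^{(i)}}vv^T .$$
Put $\varepsilon_i:=20(2^{1-i}\tau)^{1/4}$, so that
$$\sum_{i\ge1}\varepsilon_i=\frac{20\,\tau^{1/4}}{1-2^{-1/4}}\le\varepsilon .$$

Let $i\ge1$ and suppose that $\Sigma_k^{(i)}\succeq\Sigma_k/2$ for all $k$. This
holds for $i=i_0$. Consider the vectors $2^{-i/2}v$, $v\in V_j^{(i)}$, each
placed in the block of $j$. They satisfy the condition of Lemma
\ref{halving.lemma} with $\theta=2^{1-i}\tau$. Pair them within each list, and
let $V_j^{(i-1)}$ consist of the entries that receive the sign $+1$. Then
$\Sigma_k^{(i-1)}-\Sigma_k^{(i)}$ is the signed sum in that lemma, and so
$$(1-\varepsilon_i)\Sigma_k^{(i)}\preceq\Sigma_k^{(i-1)}\preceq
(1+\varepsilon_i)\Sigma_k^{(i)},\qquad k=1,\ldots,n .$$
Because $\prod_i(1-\varepsilon_i)\ge1-\varepsilon>1/2$, the supposition holds
again for $i-1$. Also $\prod_i(1+\varepsilon_i)\le e^\varepsilon$. At $i=0$ each
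list has one entry, and the result follows.

In general, approximate the distributions by dyadic ones on the same values. The
matrices $\Sigma_k$ converge, and the condition of the theorem holds with
constants that tend to $\tau$. There are only finitely many possible selections,
so one of them occurs along a subsequence. It satisfies the stated inequalities
in the limit. \eop

\subsection{Proofs for Section \ref{rounding.section}: Rounding with a growing ellipsoid}

We write $\partial_w:=w^T\nabla$.

{\bf Proof of Lemma \ref{carry.lemma}.}
If $Q$ carries $\Sigma$ and $T$ is invertible, then $TQ$ carries $T\Sigma T^T$, by
a change of variables. So we may take $\Sigma=I$ in (i) and (ii).

(i) The function $\psi(x)=\prod_i\sqrt{2/\pi}\cos x_i$ on the cube has
${\mathcal I}(\psi)=I$.

(ii) Let $w$ be a unit vector and $h:=\sup_{x\in Q}w^Tx$. Then $Q$ lies in the
slab $|w^Tx|<h$. The one-dimensional Poincar\'e inequality gives
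$1\ge\int(\partial_w\psi)^2\ge\pi^2/(4h^2)$. Thus $h\ge\pi/2$ for every $w$.

(iii) Let ${\mathcal J}$ be the set of symmetric matrices that dominate
${\mathcal I}(\psi)$ for some admissible $\psi$. This set is convex, since
$\psi:=((1-\gamma)\psi_0^2+\gamma\psi_1^2)^{1/2}$ satisfies
$(\partial_w\psi)^2\le(1-\gamma)(\partial_w\psi_0)^2+\gamma(\partial_w\psi_1)^2$.
It is closed, by Rellich's theorem and the weak lower semicontinuity of
$\int(\partial_w\psi)^2$. If $\Sigma^{-1}\notin{\mathcal J}$, there is a
symmetric $W$ with
$$\tr(W\Sigma^{-1})<\inf_{J\in{\mathcal J}}\tr(WJ).$$
As ${\mathcal J}$ is stable under adding positive semi-definite matrices,
$W\succeq0$. Adding a small positive multiple of $I$ to $W$ preserves the strict
inequality. Its right-hand side is then $\lambda_W(Q)$, which contradicts the
assumption. \eop

{\bf Proof of Lemma \ref{chord.lemma}.}
Put $R:=5/2$. On the open convex set $Q+(-R,R)v$, the function $\ell$ is the
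length of the fibre of a convex set. So it is positive, concave and continuous
there, and it is zero elsewhere. It is also even. For $0\le h<h^*:=\sup\ell$, the
set $D_h:=\{\ell>h\}$ is therefore a symmetric body. These bodies decrease in
$h$, and
$$(1-\gamma)D_h+\gamma D_{h'}\subset D_{(1-\gamma)h+\gamma h'} .$$
Fix a positive definite $W$. By \eqref{BL.equation}, the function
$h\mapsto\lambda_W(D_h)$ is convex and non-decreasing on $[0,h^*)$.

Let $\psi$ be admissible for $Q$ with ${\mathcal I}(\psi)\preceq\Sigma^{-1}$, and put
$$F(x,y):=(2R)^{-1/2}\,\psi(x+yv)\,{\bf1}\{|y|<R\}.$$
Let $F^*(x,\cdot)$ be the decreasing rearrangement of $F(x,\cdot)$ on
$(0,\infty)$. Then $F^*(x,h)=0$ for $h\ge\ell(x)$. Hence $F^*(\cdot,h)$ vanishes
outside $D_h$, and $\omega(h):=\int F^*(x,h)^2dx$ is a probability density on
$(0,h^*)$. Rearrangement does not increase $L^2$-distances. Applying this for
each $x$ and integrating, we get for $w\in\R^d$ and $a\in\R$
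$$\|F^*(\cdot+aw,\cdot)-F^*\|_{L^2}\le\|\psi(\cdot+aw)-\psi\|_{L^2}
\le|a|\,\|\partial_w\psi\|_{L^2}.$$
So $F^*$ has weak derivatives in $x$, with
$\|\partial_wF^*\|_{L^2}^2\le w^T\Sigma^{-1}w$. In particular
$F^*(\cdot,h)\in H_0^1(D_h)$ for almost every $h\in(0,h^*)$. Writing $W$ as a sum
of matrices $ww^T$, we obtain
\begin{equation}\label{slices.equation}
\int_0^{h^*}\lambda_W(D_h)\,\omega(h)\,dh
\le\iint(\nabla_xF^*)^TW\nabla_xF^*\,dx\,dh\le\tr(W\Sigma^{-1}).
\end{equation}

We now bound the mean $\bar h:=\int h\,\omega(h)dh$ from below. For a
non-negative integrable function $f$ on $\R$, the layer cake formula gives
$$\int_0^\infty hf^*(h)\,dh=\frac12\int_0^\infty|\{f>z\}|^2dz
=\frac12\iint\min\{f(y),f(y')\}\,dy\,dy' .$$
Since $\|\partial_v\psi\|_{L^2}\le1/10$, the Cauchy--Schwarz inequality gives
$$\int\min\{\psi^2(x+yv),\psi^2(x+y'v)\}\,dx
=1-\tfrac12\|\psi^2(\cdot+yv)-\psi^2(\cdot+y'v)\|_{L^1}\ge1-\frac{|y-y'|}{10}.$$
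Taking $f=F(x,\cdot)^2$ and integrating over $x$, we find
$$\bar h\ge\frac1{4R}\int_{-R}^R\int_{-R}^R\Big(1-\frac{|y-y'|}{10}\Big)dy\,dy'
=R-\frac{R^2}{15}=\frac{25}{12}.$$
Thus $2<\bar h<h^*$, and $D_2$ is a symmetric body. Monotonicity, Jensen's
inequality and \eqref{slices.equation} give
$$\lambda_W(D_2)\le\lambda_W(D_{\bar h})\le\tr(W\Sigma^{-1}).$$
As $W$ was arbitrary, Lemma \ref{carry.lemma}(iii) applies. \eop

{\bf Proof of Lemma \ref{Stam.lemma}.}
Let $\psi$ be admissible for $Q$ with ${\mathcal I}(\psi)\preceq\Sigma^{-1}$. Let
$\chi(y):=\sqrt{2/s}\cos(\pi y/s)$ for $|y|<s/2$, and $\chi(y):=0$ otherwise.
Then $\int\chi^2=1$, $\int\chi\chi'=0$ and $\int(\chi')^2=\pi^2/s^2$. Put
$$F(x,y):=\psi(x-yv)\chi(y),\qquad
\tilde\psi(x):=\Big(\int F(x,y)^2dy\Big)^{1/2}.$$
We have $F\in H^1(\R^{d+1})$, and $\tilde\psi$ is admissible for
$Q+(-s/2,s/2)v$. Because $\int F\,\partial_yF\,dy=0$, for every $a\in\R$ and
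almost every $x$
$$\tilde\psi\,\partial_w\tilde\psi=\int F\,(\partial_wF+a\,\partial_yF)\,dy .$$
Here
$$\partial_wF+a\,\partial_yF=(\partial_{w-av}\psi)(x-yv)\,\chi(y)+a\,\psi(x-yv)\,\chi'(y).$$
The gradient of $\tilde\psi$ vanishes almost everywhere on $\{\tilde\psi=0\}$. So
the Cauchy--Schwarz inequality in $y$, followed by integration over $x$, gives
$$\int(\partial_w\tilde\psi)^2\le(w-av)^T\Sigma^{-1}(w-av)+a^2\pi^2/s^2 .$$
By the Sherman--Morrison formula, the minimum of the right-hand side over $a$
equals $w^T(\Sigma+(s/\pi)^2vv^T)^{-1}w$. \eop

{\bf Proof of Theorem \ref{rounding.theorem}.}
We construct symmetric bodies $Q_0,\ldots,Q_N$ such that $Q_j$ carries
$\Sigma_j/\pi^2$ and
\begin{equation}\label{nested.equation}
Q_j\subset Q_{j-1}+E_sv_j,\qquad j=1,\ldots,N .
\end{equation}
By Lemma \ref{carry.lemma}(i) we may start with
$Q_0:=\Sigma_0^{1/2}(-1/2,1/2)^d$. Suppose that $Q_{j-1}$ is given. The leverage
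of $v_j$ with respect to $\Sigma_{j-1}/\pi^2$ is at most $\pi^2/1000<1/100$.
Lemma \ref{chord.lemma} yields a symmetric body $D$ that carries
$\Sigma_{j-1}/\pi^2$. By Lemma \ref{Stam.lemma}, the symmetric body
$$Q_j:=D+(-s/2,s/2)v_j$$
carries $\Sigma_j/\pi^2$.

To check \eqref{nested.equation}, let $x\in Q_j$. By the definition of $D$, the
set $\{y:\ x+yv_j\in Q_{j-1}\}$ contains an interval of length greater than $2$
inside
$$(-5/2-s/2,\ 5/2+s/2)\subset(-s-2,\ s+2).$$
The points of $E_s$ divide $(-s-2,s+2)$ into intervals of length $2$, so this set
meets $E_s$. Since $E_s=-E_s$, this proves \eqref{nested.equation}.

By Lemma \ref{carry.lemma}(ii), every $x$ with $x^T\Sigma_N^{-1}x<1/4$ lies in
$Q_N$. By \eqref{nested.equation}, it therefore lies in
$Q_0+E_sv_1+\cdots+E_sv_N$. \eop

\end{document}
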